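\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the representation of solutions to the
one-dimensional Schr\"odinger equation by Neumann series of Bessel functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of the theorem of Kravchenko, Navarro and Torba
which expands solutions of $-y''+q(x)y=\omega^2y$ in spherical Bessel
functions, with explicit coefficients and with a truncation error bounded
independently of $\operatorname{Re}\omega$. The proof is self-contained apart
from textbook properties of Legendre polynomials. The required results from
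transmutation theory reduce to two differentiations and one comparison of
power series, and the theory of uniform polynomial approximation is replaced
by a single termwise integration. The rate of convergence comes out with an
explicit constant.
\end{abstract}

\section{Introduction}

The subject of this note is the equation
\begin{equation}\label{SL}
-y''+q(x)y=\omega^2y,\qquad 0<x<b,
\end{equation}
where $b$ is finite, $q\in C[0,b]$ may take complex values, and
$\omega\in\mathbb C$. Kravchenko, Navarro and Torba \cite[Theorem 4.1]{KNT}
showed that it has solutions
\begin{align}
c(\omega,x)&=\cos\omega x+2\sum_{n=0}^\infty(-1)^n\beta_{2n}(x)\,
j_{2n}(\omega x),\label{c}\\
s(\omega,x)&=\sin\omega x+2\sum_{n=0}^\infty(-1)^n\beta_{2n+1}(x)\,
j_{2n+1}(\omega x).\label{s}
\end{align}
Here $j_n(\zeta)=\sqrt{\pi/(2\zeta)}\,J_{n+1/2}(\zeta)$, and each $\beta_n$ is
obtained by finitely many quadratures from one solution corresponding to
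$\omega=0$. They also bounded the error of truncation, on whole horizontal
strips of the $\omega$-plane, by the maximum of the Fourier--Legendre remainder
of a transmutation kernel $K$, and proved that this maximum is
$O(N^{-p-1/2})$ for $q\in C^p[0,b]$. We give a short proof of all these
assertions (Theorem \ref{Th main}).

The argument in \cite{KNT} draws on four outside results: the existence and
smoothness of the transmutation operator \cite{Marchenko}, its action on
powers \cite{CKT}, a remainder estimate from the theory of uniform polynomial
approximation \cite{Suetin,Timan}, and the convergence theory of Neumann
series \cite{Watson}. An account of the method and its applications is given
in \cite{Book}. Recent extensions to the impedance equation \cite{MV} and to
quadratic pencils \cite{KT} measure the remainder of the kernel in $L_2$. The
treatment closest to ours is \cite{KT}. There the integral representation is
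derived from a hyperbolic equation for smooth coefficients and extended by
approximation, and the rates come from a Sobolev regularity lemma and
associated Legendre functions. An $L_2$ estimate does not by itself give the
bound in the maximum norm which enters the theorem of \cite{KNT}.

We keep the plan of \cite{KNT}, which is to expand $K$ in Legendre
polynomials, but none of the four results is assumed. Two observations make the
proof short. First, if the factors $d/dx+i\omega$ and $d/dx-i\omega$ of
$d^2/dx^2+\omega^2$ are applied one at a time, each differentiates the kernel
along one characteristic. Only the mixed second derivative occurs, and it
exists for every continuous $q$, so no smoothing is needed. Second, the
Legendre remainder of a function consists of two Legendre terms and the
primitive of a Legendre remainder of its derivative. That primitive vanishes
at both endpoints, and Parseval's identity then suffices to bound it in the
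maximum norm.

The individual tools are known. The integral equation for the kernel and its
solution by iteration are classical \cite[Section 1.2]{Marchenko}. The moments
of $K$ are found by expansion in the spectral parameter, as in \cite{CKT} and
\cite{KT}. Integrated Legendre polynomials are standard in the $p$-version of
the finite element method \cite{Schwab}. They underlie the endpoint estimates
of \cite{HSS} and the coefficient estimates of \cite{Wang} and \cite{MV}. We
combine them with the one-dimensional Agmon inequality. What we claim is the
resulting proof; the theorem belongs to \cite{KNT}.

Section \ref{Sect kernel} constructs the kernel and computes its moments.
Section \ref{Sect Legendre} estimates the remainder of its Fourier--Legendre
series. The main theorem is stated and proved in Section \ref{Sect main}.

\section{The transmutation kernel and formal powers}\label{Sect kernel}

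As in \cite{KNT}, the data include a solution $f$ of $f''=qf$ which has no
zeros on $[0,b]$ and satisfies $f(0)=1$. (One always exists, see
\cite[Remark 5]{KP}.) We put $h=f'(0)$.

\begin{definition}\label{Def powers}
Let
\[
(\mathcal I y)(x)=f(x)\int_0^x\frac1{f^2(\xi)}
\int_0^\xi f(\eta)y(\eta)\,d\eta\,d\xi .
\]
The formal powers are the functions
\[
\varphi_0=f,\qquad \varphi_1(x)=f(x)\int_0^x\frac{d\xi}{f^2(\xi)},\qquad
\varphi_k=k(k-1)\,\mathcal I\varphi_{k-2},\quad k\ge2 .
\]
\end{definition}

This is the recursion of \cite[Definition 2.1]{KNT}, taken two steps at a time.

\begin{theorem}\label{Th kernel}
There is a $C^1$ function $K$ on the triangle $0\le x\le b$, $|t|\le x$ such
that, for every $\lambda\in\mathbb C$, the function
\begin{equation}\label{y}
y(x)=e^{\lambda x}+\int_{-x}^xK(x,t)e^{\lambda t}\,dt
\end{equation}
solves the Cauchy problem
\begin{equation}\label{Cauchy}
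y''-qy=\lambda^2y,\qquad y(0)=1,\qquad y'(0)=\lambda+h .
\end{equation}
If $q\in C^p[0,b]$, then $K$ is of class $C^{p+1}$ on the closed triangle.
\end{theorem}

\begin{proof}
For $u,v\ge0$, $u+v\le b$, consider the equation
\begin{equation}\label{H}
H(u,v)=h+\int_0^uq(\xi)\,d\xi
+\int_0^u\!\!\int_0^vq(\xi+\eta)H(\xi,\eta)\,d\eta\,d\xi .
\end{equation}
In the maximum norm, the $m$-th power of the double integral operator is
bounded by $(b^2\max|q|)^m/(m!)^2$. Successive approximations therefore give a
continuous solution $H$. By \eqref{H},
\begin{equation}\label{dH}
H_u=q(u)+\int_0^vq(u+\eta)H(u,\eta)\,d\eta,\qquad
H_v=\int_0^uq(\xi+v)H(\xi,v)\,d\xi .
\end{equation}
If $q$ and $H$ are of class $C^k$, so are the right-hand sides, and thus
$H\in C^{k+1}$. Induction gives $H\in C^{p+1}$ for $q\in C^p$, $p\ge0$.

Put $K(x,t)=\frac12H\bigl(\frac{x+t}2,\frac{x-t}2\bigr)$. The substitution
$t=2u-x$ turns \eqref{y} into
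\[
e^{\lambda x}y=e^{2\lambda x}+\int_0^xH(u,x-u)e^{2\lambda u}\,du .
\]
Differentiate, multiply by $e^{-2\lambda x}$ and set $u=x-\eta$:
\[
e^{-\lambda x}(y'+\lambda y)=2\lambda+H(x,0)
+\int_0^xH_v(x-\eta,\eta)e^{-2\lambda\eta}\,d\eta .
\]
At $x=0$ these two equalities give the initial conditions. By \eqref{dH} we
have $H_u(x,0)=q(x)$, $H_v(0,x)=0$ and $\partial_uH_v=q(u+v)H$. A second
differentiation therefore yields
\[
e^{-\lambda x}(y''-\lambda^2y)
=q(x)\Bigl(1+\int_0^xH(x-\eta,\eta)e^{-2\lambda\eta}\,d\eta\Bigr)
=q(x)e^{-\lambda x}y .\qedhere
\]
\end{proof}

A continuous function on $[-x,x]$ is determined by its Fourier transform.
Hence \eqref{y} and \eqref{Cauchy} determine $K$, and it coincides with the
transmutation kernel of \cite{KNT}.

\begin{proposition}\label{Prop moments}
For $k=0,1,2,\ldots$ and $0\le x\le b$,
\begin{equation}\label{moments}
x^k+\int_{-x}^xK(x,t)t^k\,dt=\varphi_k(x).
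\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Cauchy}, the function $f^2(y/f)'=fy'-f'y$ equals $\lambda$ at the
origin and has derivative $\lambda^2fy$. Two integrations give
\[
y=\varphi_0+\lambda\varphi_1+\lambda^2\,\mathcal Iy .
\]
Let $m_k$ be the left-hand side of \eqref{moments}. By \eqref{y},
$y=\sum_{k\ge0}m_k\lambda^k/k!$, uniformly on $[0,b]$. Comparing powers of
$\lambda$, we find $m_0=\varphi_0$, $m_1=\varphi_1$ and
$m_k=k(k-1)\mathcal Im_{k-2}$ for $k\ge2$. This is Definition \ref{Def powers}.
\end{proof}

\section{The Fourier--Legendre series of the kernel}\label{Sect Legendre}

Write $\|\cdot\|$ for the norm of $L_2(-1,1)$. The Legendre polynomials
$P_n(z)=\sum_{k=0}^nl_{k,n}z^k$ form an orthogonal basis of this space. We use
the following standard facts (see, e.g., \cite{Suetin}):
\begin{gather}
\|P_n\|^2=\frac2{2n+1},\qquad \max_{[-1,1]}|P_n|=1,\qquad
P_n(\pm1)=(\pm1)^n,\notag\\
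(2n+1)P_n=(P_{n+1}-P_{n-1})',\qquad n\ge1.\label{rec}
\end{gather}

\begin{definition}\label{Def beta}
For $0<x\le b$ and $|t|\le x$, let
\begin{equation}\label{beta}
\beta_n(x)=\frac{2n+1}2\biggl(\sum_{k=0}^n\frac{l_{k,n}\varphi_k(x)}{x^k}
-1\biggr),\qquad
K_N(x,t)=\sum_{n=0}^N\frac{\beta_n(x)}xP_n\Bigl(\frac tx\Bigr).
\end{equation}
\end{definition}

Since $P_n(1)=1$, Proposition \ref{Prop moments} shows that
\begin{equation}\label{beta int}
\beta_n(x)=\frac{2n+1}2\int_{-x}^xK(x,t)P_n\Bigl(\frac tx\Bigr)dt .
\end{equation}
Thus $\beta_n$ extends continuously to the origin with $\beta_n(0)=0$, and
$K_N(x,xz)$ is the $N$-th Legendre partial sum of the function
$z\mapsto K(x,xz)$. Integrating this Legendre series against $z^k$ gives
$\varphi_k/x^k-1=\sum_{n\le k}\beta_n\int_{-1}^1P_n(z)z^k\,dz$, which is the
recursive description of the same coefficients in \cite[Definition 3.1]{KNT}.

Let $R_Ng$ denote $g$ minus the terms of degree at most $N$ in its Legendre
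series. The next lemma contains all the approximation theory we need.

\begin{lemma}\label{Lemma}
Let $g\in C^1[-1,1]$, $N\ge1$ and $\delta=\|R_{N-1}g'\|$. Then
\begin{equation}\label{two}
\|R_Ng\|\le\frac\delta N,\qquad
\max_{[-1,1]}|R_Ng|\le\frac{2\delta}{\sqrt N}.
\end{equation}
\end{lemma}

\begin{proof}
Write $g'=\sum_{n\ge0}(2n+1)d_nP_n$ in $L_2$, so that
$\delta^2=2\sum_{n\ge N}(2n+1)|d_n|^2$. Integrate termwise from $-1$, using
\eqref{rec}. Up to a linear function, $g$ is then the sum of the uniformly
convergent series $\sum_{n\ge1}d_n(P_{n+1}-P_{n-1})$. Discarding degrees at
most $N$ leaves
\begin{equation}\label{split}
R_Ng=d_NP_{N+1}+d_{N+1}P_{N+2}+w,\qquad
w=\sum_{n\ge N+2}d_n(P_{n+1}-P_{n-1}).
\end{equation}
Here $w(\pm1)=0$ and $w'=R_{N+1}g'$, whence $\|w'\|\le\delta$. By
orthogonality,
\begin{align*}
\Bigl\|\sum_{n\ge N}d_nP_{n+1}\Bigr\|^2
&=\sum_{n\ge N}\frac{2|d_n|^2}{2n+3}\le\frac{\delta^2}{4N^2},\\
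\Bigl\|\sum_{n\ge N+2}d_nP_{n-1}\Bigr\|^2
&=\sum_{n\ge N+2}\frac{2|d_n|^2}{2n-1}\le\frac{\delta^2}{4N^2}.
\end{align*}
The difference of these two series is $R_Ng$, and it becomes $w$ when two terms
are dropped from the first. Hence both $\|R_Ng\|$ and $\|w\|$ are at most
$\delta/N$.

Integrating $(|w|^2)'$ from each endpoint to $z$, we get Agmon's inequality
\[
|w(z)|^2\le\int_{-1}^1|w|\,|w'|\le\|w\|\,\|w'\|\le\frac{\delta^2}N .
\]
Finally,
$|d_N|+|d_{N+1}|\le(2|d_N|^2+2|d_{N+1}|^2)^{1/2}\le\delta/\sqrt{2N+1}$. Since
$|P_n|\le1$, the second bound in \eqref{two} follows from \eqref{split}.
\end{proof}

\begin{theorem}\label{Th rate}
Let $q\in C^p[0,b]$, $p\ge0$, and let $M_p$ be the maximum of
$|\partial_t^{p+1}K|$ on the triangle $0\le x\le b$, $|t|\le x$. Then, for
$N>p$ and $0<x\le b$,
\begin{equation}\label{rate}
\max_{|t|\le x}|K(x,t)-K_N(x,t)|
\le\frac{2\sqrt2\,(p+1)!\,M_p\,x^{p+1}}{N^{p+1/2}} .
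\end{equation}
\end{theorem}

\begin{proof}
For $g(z)=K(x,xz)$ the left-hand side is $\max|R_Ng|$, and
$\|g^{(p+1)}\|\le\sqrt2M_px^{p+1}$. Apply the second inequality in \eqref{two}
to $g$, and then the first to $g',\ldots,g^{(p)}$:
\[
\max|R_Ng|\le\frac{2\|R_{N-1}g'\|}{\sqrt N}
\le\frac{2\|g^{(p+1)}\|}{\sqrt N\,(N-1)\cdots(N-p)} .
\]
(The product is empty for $p=0$.) It remains to note that $N-j\ge N/(j+1)$ for
$1\le j\le p$.
\end{proof}

\section{Representation of the solutions}\label{Sect main}

Let $c$ and $s$ be the solutions of \eqref{SL} with
\[
c(\omega,0)=1,\quad c'(\omega,0)=h,\qquad
s(\omega,0)=0,\quad s'(\omega,0)=\omega .
\]
Denote by $c_N$ and $s_N$ the right-hand sides of \eqref{c} and \eqref{s} in
which only the terms containing $\beta_0,\ldots,\beta_N$ are kept in the sums.

\begin{theorem}[{\cite[Theorem 4.1]{KNT}}]\label{Th main}
Let $q\in C[0,b]$. The expansions \eqref{c} and \eqref{s} hold with the
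coefficients \eqref{beta}. For every $C\ge0$ they converge uniformly on the set
$0\le x\le b$, $|\operatorname{Im}\omega|\le C$, and in particular uniformly in
$\omega$ on compact subsets of $\mathbb C$.

If $0<x\le b$ and $\varepsilon_N(x)$ is any upper bound for
$|K(x,t)-K_N(x,t)|$ on $|t|\le x$, then both $|c-c_N|$ and $|s-s_N|$ at the
point $(\omega,x)$ are at most
\begin{equation}\label{est}
\begin{cases}
2x\,\varepsilon_N(x), & \omega\in\mathbb R,\\[1mm]
2\varepsilon_N(x)\,\dfrac{\sinh(Cx)}C, & |\operatorname{Im}\omega|\le C,\ C>0.
\end{cases}
\end{equation}
For $q\in C^p[0,b]$ and $N>p\ge0$, one may take $\varepsilon_N(x)$ to be the
right-hand side of \eqref{rate}.
\end{theorem}

\begin{proof}
Theorem \ref{Th kernel} with $\lambda=i\omega$, and uniqueness for the Cauchy
problem, give
\[
c(\omega,x)\pm is(\omega,x)=e^{\pm i\omega x}
+\int_{-x}^xK(x,t)e^{\pm i\omega t}\,dt .
\]
The classical integral \cite[10.1.14]{AS}
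\[
\int_{-1}^1P_n(z)e^{\pm i\zeta z}\,dz=2(\pm i)^nj_n(\zeta),
\qquad\zeta\in\mathbb C,
\]
shows that the same equalities hold with $c_N$, $s_N$, $K_N$ in place of $c$,
$s$, $K$. Subtracting, we obtain
\begin{equation}\label{error}
c-c_N=\int_{-x}^x(K-K_N)\cos\omega t\,dt,\qquad
s-s_N=\int_{-x}^x(K-K_N)\sin\omega t\,dt .
\end{equation}
For $|\operatorname{Im}\omega|\le C$, neither $|\cos\omega t|$ nor
$|\sin\omega t|$ exceeds $\cosh Ct$. This proves \eqref{est}, the real case
being $C=0$. The last assertion is Theorem \ref{Th rate}. With $p=0$ it allows
the choice $\varepsilon_N(x)=2\sqrt2M_0b/\sqrt N$ for all $0<x\le b$, while at
$x=0$ both errors vanish. The expansions and their uniform convergence follow.
\end{proof}

\begin{remark}
The first inequality in \eqref{two} alone gives a better rate for the
solutions. For $g(z)=K(x,xz)$, $q\in C^p[0,b]$ and $N>p$, its iteration yields
$\|R_Ng\|\le\sqrt2\,(p+1)!\,M_px^{p+1}N^{-p-1}$. The Cauchy--Schwarz
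inequality in \eqref{error} then shows that
\[
|c-c_N|,\ |s-s_N|\le\frac{2(p+1)!\,M_p\,x^{p+2}\cosh(Cx)}{N^{p+1}},
\qquad|\operatorname{Im}\omega|\le C .
\]
Estimates of this order were obtained in \cite{KT} and, for $p=0$ in the
impedance setting, in \cite{MV}.
\end{remark}

\section{Conclusions}

The expansions \eqref{c} and \eqref{s}, the formula \eqref{beta} for their
coefficients and the error bounds \eqref{est} and \eqref{rate} have been
derived from the Volterra equation \eqref{H} and elementary properties of
Legendre polynomials. The only step which passes from mean square to uniform
estimates is the decomposition \eqref{split}. It removes the need for theorems
on best uniform approximation and makes the constant in \eqref{rate} explicit.
Convergence in $\omega$ is a consequence of the error bound, so the general
theory of Neumann series is not used either.

\end{document}
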